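\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\AA{{\mathbb A}}
\def\SS{{\mathbb S}}
\def\fS{{\mathfrak S}}
\def\fq{{\mathfrak q}}
\def\fu{{\mathfrak u}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\hE{{\widehat E}}
\def\hB{{\widehat B}}
\def\too{\longrightarrow}
\def\<{\langle}
\def\>{\rangle}
\def\GL{\operatorname{GL}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Image{\operatorname{Im}}
\def\SYT{\operatorname{SYT}}
\def\des{\operatorname{des}}
\def\reg{\operatorname{reg}}
\def\depth{\operatorname{depth}}
\def\tr{\operatorname{tr}}

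\title[Specht ideals in several sets of variables]{Specht ideals in several sets of variables:\\ minimal free resolutions\\ and the failure of radicality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $0$. For a partition $\lambda$ of $n$, let $J_\lambda$ be the ideal of the coordinate ring of $(\AA^m)^n$ generated by the products of alternants along the columns of the tableaux of shape $\lambda$. For $m=1$ this is the Specht ideal. For $\lambda=(n-d,d)$ or $(k,k,1)$ and every $m$, we prove that $J_\lambda$ is radical and construct its equivariant minimal free resolution, including the differential maps. The linear strands are the Kostant cohomology groups of one representation of $\GL_{m+1}$. We also prove that, for every $m\ge 2$, the ideal $J_\lambda$ is not radical for almost all $\lambda$. Thus the Haiman--Woo theorem on Specht ideals does not extend to the plane, although its case $\lambda=(1^n)$ does, by a theorem of Haiman.
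\end{abstract}

\maketitle

\section{Introduction}

We work over a field $K$ of characteristic $0$. Fix positive integers $m$ and $n$. Let $B=K[x_1,\ldots,x_m]$, let $E$ be its space of linear forms, and set $R=B^{\otimes n}$. For $f\in B$, we write $f^{(j)}\in R$ for the copy of $f$ in the $j$-th factor. Thus $R$ is the coordinate ring of the space of $n$ labelled points in $\AA^m$, and $\fS_n\times\GL(E)$ acts on it.

An {\it alternant} on a set $\{j_1,\ldots,j_c\}$ is a determinant $\det(f_a^{(j_b)})_{1\le a,b\le c}$ with $f_1,\ldots,f_c\in B$. Given a tableau of shape $\lambda\vdash n$, choose an alternant on each of its columns and multiply them. We denote by
$$J_\lambda\subset R$$
the ideal generated by all such products. For example, $J_{(2,2)}$ is generated by the polynomials $(x_a^{(1)}-x_a^{(2)})(x_b^{(3)}-x_b^{(4)})$ and their images under $\fS_4$. If $m=1$, every alternant is a multiple of a Vandermonde determinant, so $J_\lambda$ is the {\it Specht ideal} of shape $\lambda$. Two basic results on these ideals are the following.

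\begin{thm}\label{known}
The ideal $J_\lambda$ is radical in the following cases.
\begin{itemize}
\item[(1)] $m=1$ and $\lambda$ is arbitrary {\rm (Haiman--Woo; see \cite{Wo,MOY})}.
\item[(2)] $m=2$ and $\lambda=(1^n)$ {\rm (Haiman \cite[Corollary~3.8.3]{H})}.
\end{itemize}
\end{thm}

For $m=1$, the Specht ideals of shapes $(n-d,d)$ and $(k,k,1)$ are Cohen--Macaulay \cite{Y}. They define the $(k+1)$-equals arrangements with $n\le 2k+1$. Berkesch Zamaere, Griffeth and Sam \cite{BGS} found their equivariant Betti numbers by means of rational Cherednik algebras, and the conjecture of \cite{BGS} for larger $n$ was proved in \cite{BNS}. Shibata and Yanagawa \cite{SY} gave an elementary construction of the resolution for $(n-d,d)$, with explicit differential maps. All of this concerns points on a line.

For $m\ge2$, Escofet, Riener and Verdure \cite{ERV} studied the ideal $I_\lambda$ generated by the isotypic component of $R$ of type $\lambda$. It has the same zero set as $J_\lambda$. They showed that it is not radical if $\lambda$ is not a hook and has at most $m$ rows. Their criteria all detect a partition $\mu\unlhd\lambda$ with $I_\mu\not\subset I_\lambda$. This obstruction disappears for $J_\lambda=\sum_{\mu\unlhd\lambda}I_\mu$, which is therefore the natural candidate for a common generalization of the two parts of Theorem~\ref{known}.

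Our first main theorem extends the resolutions of \cite{BGS,SY} to every dimension. Let $\SS_\nu$ denote the Schur functor, and let $\des Q$ be the number of descents of a standard tableau $Q$. For $\nu=(\nu_1,\ldots,\nu_{m+1})$ and $0\le i\le m$, set
$$\nu[i]:=(\nu_1+1,\ldots,\nu_i+1,\nu_{i+2},\ldots,\nu_{m+1}).$$

\begin{thm}\label{main1}
Let $1\le k<n\le 2k+1$ and $d=n-k$. Set $\lambda=(k,d)$ if $n\le 2k$, and $\lambda=(k,k,1)$ if $n=2k+1$. For every $m$, the ideal $J_\lambda$ is the radical ideal of the locus where some $k+1$ of the $n$ points coincide. The complex $F_\bullet$ of \S3 is an $\fS_n\times\GL(E)$-equivariant minimal free resolution of $J_\lambda$, and
\begin{equation}\label{terms}
F_p=\bigoplus_{i=0}^m\ \bigoplus_{\substack{\nu\vdash n+p+i\\ \nu_{i+1}=k+i,\ \nu_{m+2}=0}} M_\nu\otimes\SS_{\nu[i]}E\otimes R(-d-p-i).
\end{equation}
Here $M_\nu$ is an $\fS_n$-module which depends on neither $m$ nor $k$. Its character is given in Proposition~\ref{char}, and
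\begin{equation}\label{dim}
\dim_K M_\nu=\sum_{Q\in\SYT(\nu)}\binom{\des Q-1}{|\nu|-n}.
\end{equation}
\end{thm}

For example, if $m=2$, the resolution of $J_{(2,2)}$ is
\begin{multline*}
0\to R(-7)^2\to R(-6)^9\to R(-4)^6\oplus R(-5)^{12}\\
\to R(-3)^{14}\oplus R(-4)^5\to R(-2)^9\to J_{(2,2)}\to0.
\end{multline*}
It is not pure, and the Hilbert series does not determine it. In general there are up to $m+1$ linear strands. They all come from one representation of $\GL_{m+1}$, although this group does not act on $R$. For $m=1$, the two strands of \cite{SY} are the highest and lowest weight spaces of a representation of $\GL_2$.

Our second main theorem shows that the candidate fails for general shapes, already in the plane.

\begin{thm}\label{main2}
There is an absolute constant $c_0$ such that, for every $m\ge2$, the ideal $J_\lambda$ is not radical whenever $\lambda$ has at least $c_0$ distinct parts.
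\end{thm}

At most $(n+1)^{2c_0}$ partitions of $n$ have fewer than $c_0$ distinct parts. Hence the proportion of $\lambda\vdash n$ for which $J_\lambda$ is radical tends to $0$, and the same follows for $I_\lambda$. We do not compute $c_0$, and we do not classify the remaining shapes.

The paper is organized as follows. In \S2 we record the standard results that we use. In \S3 we construct $F_\bullet$, and in \S4 we prove Theorem~\ref{main1} by comparing $F_\bullet$ with a filtered de Rham complex. In \S5, which is independent of \S\S3--4, we prove Theorem~\ref{main2}. The obstruction found there comes from large families of nested subschemes of the plane.

\section{Preliminaries}

We write $V_\lambda$ for the Specht module and $\unlhd$ for the dominance order. The {\it type} of a configuration of $n$ points is the partition of $n$ formed by the multiplicities of its distinct points. Zero sets are taken over the algebraic closure of $K$.

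\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] $J_\lambda$ is generated by the isotypic components of $R$ of the types $V_\mu$ with $\mu\unlhd\lambda$. In particular, $\mu\unlhd\lambda$ implies $J_\mu\subset J_\lambda$.
\item[(2)] A configuration of type $\tau$ lies outside the zero set of $J_\lambda$ if and only if $\tau\unlhd\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The products attached to a tableau span the space of polynomials on which its column stabilizer acts by the sign. By Young's rule, $V_\mu$ contains a nonzero vector with this property if and only if $\mu\unlhd\lambda$. The translates of such a vector span $V_\mu$.

(2) The configuration lies outside the zero set if and only if some tableau of shape $\lambda$ has distinct points in each column. By the Gale--Ryser theorem, this means $\tau\unlhd\lambda$.
\end{proof}

Let $\hE=Kx_0\oplus E$, and let $e_{ab}\in\mathfrak{gl}(\hE)$ be the matrix unit sending $x_b$ to $x_a$. The elements $e_{01},\ldots,e_{0m}$ span an abelian Lie algebra $\fu$. We write $L^{[j]}$ for the subspace of a module $L$ on which $e_{00}$ acts by $j$. On $\bigwedge E\otimes L$, set
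$$\gamma=\sum_{a=1}^m (x_a\wedge-)\otimes e_{0a},\qquad \gamma^*=\sum_{a=1}^m (x_a^*\lrcorner\,-)\otimes e_{a0},\qquad \Box=\gamma\gamma^*+\gamma^*\gamma .$$
The map $\gamma$ is the Chevalley--Eilenberg differential of $\fu$.

\begin{thm}[Kostant \cite{Ko}]\label{kostant}
For $L=\SS_\nu\hE$, we have
$$\textstyle\bigwedge E\otimes L=\Ker\Box\oplus\Image\gamma\oplus\Image\gamma^*,$$
and $\Box$ is invertible on the last two summands. The cohomology of $\gamma$ is $\Ker\Box$. For $0\le i\le m$, its $i$-th part is isomorphic to $\SS_{\nu[i]}E$ and lies in $\bigwedge^iE\otimes L^{[\nu_{i+1}]}$.
\end{thm}

We also need the following case of Grothendieck's connectedness theorem; see \cite[\S19.2]{BS}.

\begin{thm}\label{conn}
Let $Z$ be the zero set of $c$ polynomials in an affine space of dimension $D$ over an algebraically closed field. Let $Z_0$ be an irreducible component of $Z$, and let $Z_1$ be the union of the others. Then $Z_0\cap Z_1$ has dimension at least $D-c-1$ at each of its points.
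\end{thm}

\section{Construction of the free resolution}

Let $k,n,d$ be as in Theorem~\ref{main1}. Consider the graded vector space
$$U=\bigoplus_{q=0}^mU_q,\qquad U_q=\textstyle\bigwedge^{q+1}\hE .$$
For $0\le a\le m$, let $\iota_a:U_q\to U_{q-1}$ be the contraction with $x_a^*$ if $q\ge1$, and let $\iota_a=0$ on $U_0$. We use the Koszul sign rule on $U^{\otimes n}$, both for the action of $\fS_n$ and for the operator $\iota_a^{(j)}$ induced by $\iota_a$ on the $j$-th factor. All the $\iota_a^{(j)}$ anticommute. Set
$$W:=\Bigl\{\,w\in U^{\otimes n}\ \Bigm|\ \sum_{j=1}^n\iota_a^{(j)}w=0\ \text{ for }0\le a\le m\,\Bigr\}=\bigoplus_{q\ge0}W_q .$$
This is an $\fS_n\times\GL(\hE)$-module. We define the $\fS_n$-modules $M_\nu$ by
$$W_q=\bigoplus_{\nu\vdash n+q,\ \nu_{m+2}=0}M_\nu\otimes\SS_\nu\hE .$$
Since $W_0=\hE^{\otimes n}$, we have $M_\nu=V_\nu$ for $\nu\vdash n$.

The $R$-linear operator
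$$\delta:=\sum_{j=1}^n\sum_{a=1}^m x_a^{(j)}\iota_a^{(j)}$$
on $U^{\otimes n}\otimes R$ has square zero and preserves $W\otimes R$. Since it involves no $\iota_0^{(j)}$, it commutes with $e_{00}$ and with $\fu$. Let it act on $\bigwedge^iE\otimes W\otimes R$ with the sign $(-1)^i$. Then $\gamma+\delta$ is a differential on
$$G_p:=\bigoplus_{i=0}^m\textstyle\bigwedge^iE\otimes W_{p+i}^{[k+i]}\otimes R(-d-p-i)\qquad(p\in\mathbb Z).$$

We now remove the constant part $\gamma$ of this differential. The procedure is the one used to construct BGG sequences in differential geometry (see \cite{CD}). Let $\pi$ be the projection onto $\Ker\Box$ given by Theorem~\ref{kostant}, and set $\eta:=\gamma^*\Box^{-1}(1-\pi)$. Define $F_p:=\pi G_p$ and
\begin{equation}\label{diff}
\partial:=\sum_{j=0}^m(-1)^j\,\pi\,\delta\,(\eta\delta)^j\ :\ F_p\too F_{p-1}.
\end{equation}
By Theorem~\ref{kostant}, $F_p$ is given by \eqref{terms}. The $j$-th term of \eqref{diff} sends the $i$-th strand to the $(i-j)$-th one, and its entries are forms of degree $j+1$.

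\begin{prop}\label{perturb}
$(F_\bullet,\partial)$ is a minimal complex, and $\sum_j(-\eta\delta)^j:F_\bullet\to G_\bullet$ is an equivariant homotopy equivalence.
\end{prop}

\begin{proof}
We have $\gamma\eta+\eta\gamma=1-\pi$ and $\eta^2=\eta\pi=\pi\eta=0$. The operator $\eta\delta$ lowers $i$, so it is nilpotent. The assertion is therefore the homological perturbation lemma \cite{Cr}, applied to the perturbation $\delta$ of $\gamma$. Minimality holds because every term of \eqref{diff} contains $\delta$.
\end{proof}

The augmentation $\partial_0:F_0\to R$ is obtained by applying $\sum_j(-\eta\delta)^j$, taking the component in $W_0^{[k]}\otimes R$, and then applying
$$u_1\otimes\cdots\otimes u_n\longmapsto u_1^{(1)}\cdots u_n^{(n)},\qquad\text{where }x_0^{(j)}:=1.$$

To compute $M_\nu$, set $\hB:=\Sym\hE=K[x_0,\ldots,x_m]$. Equip $U^{\otimes n}\otimes\hB$ with the $\GL(\hE)$-equivariant differential
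$$\kappa:=\sum_{a=0}^mx_a\sum_{j=1}^n\iota_a^{(j)} .$$

\begin{lem}\label{homology}
The homology of $(U^{\otimes n}\otimes\hB,\kappa)$ is $W\oplus\bigoplus_{t>n}\Sym^t\hE$. The second summand lies in homological degree $0$, and $\fS_n$ acts trivially on it.
\end{lem}

\begin{proof}
The complex is the $n$-th tensor power $L^{\otimes n}$ over $\hB$ of the linear resolution $L=U\otimes\hB$ of the ideal $\hB_+$. Its $q$-th term is generated in degree $n+q$. Hence $H_q(L^{\otimes n})$ vanishes in degrees below $n+q$, and its degree $n+q$ part is $W_q$.

Tensor $0\to\hB_+\to\hB\to K\to0$ with $L^{\otimes(n-1)}$. The $q$-th term of $K\otimes L^{\otimes(n-1)}$ is concentrated in degree $n-1+q$. So the long exact sequence gives
$$H_q(L^{\otimes n})_t\cong H_q(L^{\otimes(n-1)})_t\qquad\text{for }t>n+q.$$
By induction this is $0$ for $q>0$. For $q=0$ it is identified with $\hB_t$ by the multiplication map, which is $\fS_n$-invariant.
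\end{proof}

\begin{prop}\label{char}
If $\sigma\in\fS_n$ has cycle lengths $c_1,\ldots,c_s$, then, as symmetric functions in $t_0,\ldots,t_m$,
$$\sum_\nu(-1)^{|\nu|-n}\tr(\sigma|M_\nu)\,s_\nu+\sum_{j>n}h_j=\frac{\prod_{l=1}^s\bigl(1-\prod_a(1-t_a^{c_l})\bigr)}{\prod_a(1-t_a)} .$$
In particular, $M_\nu$ is independent of $m$. If $\nu$ has at least two rows and $|\nu|\ge n$, then \eqref{dim} holds, and $M_\nu\ne0$ if and only if $\nu_1<n$.
\end{prop}

\begin{proof}
The supertrace on $U$ of a diagonal matrix with entries $t_a$ is $1-\prod_a(1-t_a)$. So the identity is the equivariant Euler characteristic of the complex in Lemma~\ref{homology}. It is compatible with setting $t_m=0$, which gives the independence of $m$.

For $\sigma=1$, the right side is $\sum_j(-1)^j\binom nj\prod_a(1-t_a)^{j-1}$. Let $\nu$ have at least two rows. The coefficient of $s_\nu$ in $\prod_a(1-t_a)^{j-1}$ is
$$(-1)^{|\nu|}\sum_{Q\in\SYT(\nu)}\binom{j-1+\des Q}{|\nu|}.$$
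For $j\ge1$ this follows from the dual Cauchy identity and \cite[Proposition~7.19.12]{St}, and for $j=0$ both numbers are zero. Taking the $n$-th finite difference in $j$ gives \eqref{dim}. The last assertion follows because the maximum of $\des Q$ is $|\nu|-\nu_1$.
\end{proof}

Every $\nu$ in \eqref{terms} has at least two rows, since $1\le k<n$.

\begin{ex}
For $m=2$, $n=4$ and $k=2$, the nonzero summands of \eqref{terms} are as follows. They give the resolution displayed in the Introduction.
$$\begin{array}{c|cccc|cccc}
\nu&22&211&221&222&33&331&332&333\\ \hline
i&0&0&0&0&1&1&1&1\\
p&0&0&1&2&1&2&3&4\\
\dim M_\nu&2&3&7&6&1&3&3&1\\
\dim\SS_{\nu[i]}E&3&1&2&1&5&4&3&2
\end{array}$$
\end{ex}

\begin{rem}
For $m=1$, comparison of Theorem~\ref{main1} with \cite{SY} shows that $M_{(a,b)}\cong V_{(n-b,\,n-a,\,1^{a+b-n})}$ for $a<n\le a+b$. The map connecting the two strands is $-\pi\delta\eta\delta$. In \cite{SY}, too, this map is a composition of two maps with linear entries.
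\end{rem}

\section{The proof of the first main theorem}

We introduce one more point, with coordinates $-x_1,\ldots,-x_m$, and a homogenizing variable $x_0$. In $P:=R\otimes\hB$, set $y_a^{(j)}:=x_a+x_a^{(j)}$ and
$$\fq:=\prod_{j=1}^n\,(x_0,y_1^{(j)},\ldots,y_m^{(j)}).$$
The Lie algebra $\fu$ acts $R$-linearly on $P$ by $e_{0a}=x_0\,\partial/\partial x_a$, and it preserves $\fq$.

\begin{lem}\label{rees}
$\cK:=(U^{\otimes n}\otimes P,\ \kappa+\delta)$ is a resolution of $\fq$, compatible with the actions of $\fS_n$, $\GL(E)$, $e_{00}$ and $\fu$.
\end{lem}

\begin{proof}
Use the $x_a$ and the $y_a^{(j)}$ as the variables of $P$. The ideal $(x_0,y^{(j)})$ of $K[x_0,y^{(j)}]$ is resolved by the truncated Koszul complex $U\otimes K[x_0,y^{(j)}]$. This ideal is torsion-free, hence flat, over $K[x_0]$. Therefore the tensor product over $K[x_0]$ of these $n$ complexes resolves the tensor product of the $n$ ideals, and the latter maps isomorphically onto their product. Adjoining $x_1,\ldots,x_m$ gives $\cK$. The augmentation is compatible with $\fu$ because $e_{0a}y_b^{(j)}=e_{0a}x_b$. The other compatibilities are clear.
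\end{proof}

For a module $L$ over $\fu\oplus Ke_{00}$, let $\cC(L)$ be the complex with terms $\bigwedge^iE\otimes L^{[k+i]}$ in homological degree $-i$ and differential $\gamma$. If $L$ is a complex, we take the total complex. Thus $G_\bullet=\cC(W\otimes R)$. Since $\kappa$ vanishes on $W$, the complex $W\otimes R$ is a subcomplex of $\cK$.

\medskip

\noindent{\it The proof of Theorem~\ref{main1}.}
Let $\Delta$ be the locus where some $k+1$ of the points coincide, and let $I(\Delta)\subset R$ be its radical ideal.

\medskip

\noindent{\it Claim 1.} The maps $G_\bullet\to\cC(\cK)\to\cC(\fq)$ are quasi-isomorphisms.

\medskip

For the second map, this follows from Lemma~\ref{rees}. The cone of the first map is a bounded complex of graded free $R$-modules whose degrees are bounded below. By Nakayama's lemma, it suffices to show that it is exact modulo $R_+$. There $\delta$ vanishes, and the map becomes $\cC(W)\to\cC(U^{\otimes n}\otimes\hB)$. By Lemma~\ref{homology}, it remains to show that $\cC(\Sym^t\hE)$ is exact for $t>n$. This follows from Theorem~\ref{kostant}, since $\nu=(t)$ satisfies $\nu_{i+1}=k+i$ for no $i$.

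\medskip

\noindent{\it Claim 2.} $H_0(\cC(\fq))=x_0^k\,I(\Delta)$, and $H_p(\cC(\fq))=0$ for $p>0$.

\medskip

The complex has no terms in positive homological degrees. We have $\fq^{[k]}=x_0^k\mathfrak a$, where $\mathfrak a\subset R[x_1,\ldots,x_m]$ is generated by the products of $d$ variables $y_a^{(j)}$ with distinct $j$. This is a squarefree monomial ideal, hence radical. Its zero set is the locus where at least $n-d+1=k+1$ of the points are equal to the additional point. The kernel of $\gamma$ on $\fq^{[k]}$ consists of the elements independent of $x_1,\ldots,x_m$. So it is $x_0^k(\mathfrak a\cap R)=x_0^kI(\Delta)$.

\medskip

\noindent{\it Claim 3.} $F_p=0$ for $p<0$. A summand of $F_0$ with $i\ge1$ can occur only if $n=2k+1$, $i=1$ and $\nu=(k+1,k+1)$.

\medskip

If $i=0$, then $p=|\nu|-n\ge0$. If $i\ge1$ and $\nu_{i+1}=k+i$, then
$$n+p+i=|\nu|\ge(i+1)(k+i)\ge2k+1+i\ge n+i .$$
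Hence $p\ge0$, and equality forces the stated case.

\medskip

By Proposition~\ref{perturb} and the three claims, $F_\bullet$ is a minimal free resolution of $I(\Delta)$. Its augmentation is $\partial_0$, as one sees by setting $x_0=1$ and $x_1=\cdots=x_m=0$.

It remains to show that $I(\Delta)=J_\lambda$. A partition $\mu\vdash n$ satisfies $\mu\unlhd\lambda$ if and only if $\mu_1\le k$. So Lemma~\ref{basic} gives $J_\lambda\subset I(\Delta)$, and it suffices to check that the generators of $I(\Delta)$ involve only modules $V_\mu$ with $\mu_1\le k$. Those with $i=0$ have the types $M_\nu=V_\nu$ with $\nu_1=k$. The only other possibility is $M_{(k+1,k+1)}$ with $n=2k+1$. This module is independent of $m$. For $m=1$ it is the space of minimal generators of $I(\Delta)$, which is the Specht ideal of shape $(k,k,1)$ by Theorem~\ref{known}~(1). Hence $M_{(k+1,k+1)}\cong V_{(k,k,1)}$, and the proof is complete. \qed

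\begin{cor}
In the situation of Theorem~\ref{main1},
$$\reg J_\lambda=d+\min\{m,d-1\}\qquad\text{and}\qquad\depth R/J_\lambda=m+d-1 .$$
\end{cor}

\begin{proof}
By Proposition~\ref{char}, a nonzero summand of \eqref{terms} has $k+i\le\nu_1\le n-1$. So $i\le i_0:=\min\{m,d-1\}$. For such $i$, the largest possible $\nu$ is $((n-1)^i,(k+i)^{m+1-i})$, which gives
$$p=i(n-2)+(m+1-i)(k+i)-n .$$
This number increases with $i$ for $0\le i\le i_0$, and it equals $mn-m-d\ge0$ at $i=i_0$. Hence the $i_0$-th strand is nonzero, and $J_\lambda$ has projective dimension $mn-m-d$. Now apply the Auslander--Buchsbaum formula.
\end{proof}

\section{The proof of the second main theorem}

We may assume that $K$ is algebraically closed. We may also assume that $m=2$, since setting $x_3^{(j)}=\cdots=x_m^{(j)}=0$ is a retraction compatible with the ideals $J_\lambda$. Write $B=K[x,y]$. Let $b_1=1,\ b_2=x,\ b_3=y,\ b_4=x^2,\ldots$ be the monomials, ordered by degree and then by the exponent of $y$. Set $N(s):=\dim B_{\le s}=\binom{s+2}2$, and fix
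$$r:=N(12)=91,\qquad e:=100 .$$

We first translate the problem into one on minors of a catalecticant matrix; for the relation between alternants and such minors, compare \cite{AP}. Let $S$ be the symmetric algebra of the vector space $B$, and let $\phi:B\to S_1$ be the inclusion. Set $\<f,g\>:=\phi(fg)$. A {\it $c$-minor} is an element
$$[f_1,\ldots,f_c\,|\,g_1,\ldots,g_c]:=\det(\<f_a,g_b\>)\in S_c\qquad(f_a,g_b\in B).$$
Let $A_\lambda\subset S$ be the span of the products of minors whose sizes are the column lengths of $\lambda$. The linear map $R\to S_n$ given by $f_1\otimes\cdots\otimes f_n\mapsto\prod_j\phi(f_j)$ identifies $R^{\fS_n}$ with $S_n$. It sends $J_\lambda$ onto $A_\lambda$. Hence it identifies $J_\lambda\cap R^{\fS_n}$ with $A_\lambda$, and $A_\mu\subset A_\lambda$ for $\mu\unlhd\lambda$.

If $f_1,\ldots,f_c$ are linearly independent, then $[f_1,\ldots,f_c\,|\,f_1,\ldots,f_c]\ne0$. To see this, specialize $\phi$ to the sum of the evaluations at $c$ general points. In particular, $D_c:=[b_1,\ldots,b_c\,|\,b_1,\ldots,b_c]\neq0$; we put $D_0=1$. So we can orthogonalize $b_1,b_2,\ldots$ over the fraction field of $S$, obtaining polynomials $p_a=b_a+(\text{earlier monomials})$. Set
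$$h_a:=\<p_a,p_a\>=D_a/D_{a-1},\qquad z_a:=h_{a+1}/h_a,\qquad \ell_a(f):=\<p_a,f\>/h_a,$$
$$\bar f:=f-\sum_{a\le r}\ell_a(f)p_a,\qquad\psi(f,g):=\<\bar f,\bar g\>/h_{r+1}.$$
Then
\begin{equation}\label{LDU}
\<f,g\>=\sum_{a\le r}h_a\ell_a(f)\ell_a(g)+h_{r+1}\psi(f,g).
\end{equation}
Let $\cO$ be the $K$-algebra generated by all $z_a$, $\ell_a(f)$ and $\psi(f,g)$ with $a\le r$ and $f,g\in B$. Define $\cO_s$ in the same way with $f,g\in B_{\le s}$. For a partition $\lambda$ with at most $r+1$ rows, put
$$D^\lambda:=\prod_ah_a^{\lambda_a}=\prod_cD_c^{\lambda_c-\lambda_{c+1}}\in A_\lambda .$$

\begin{lem}\label{union}
$\cO=\bigcup_\lambda A_\lambda/D^\lambda$, where $\lambda$ runs over the partitions with at most $r+1$ rows. Moreover, $A_\lambda/D^\lambda\subset A_{\lambda+\mu}/D^{\lambda+\mu}$.
\end{lem}

\begin{proof}
The second assertion follows from $A_\lambda A_\mu\subset A_{\lambda+\mu}$. So the union is the algebra generated by the quotients ($c$-minor)$/D_c$ with $c\le r+1$. It contains
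\begin{align*}
\ell_a(f)&=[b_1,\ldots,b_a\,|\,b_1,\ldots,b_{a-1},f]/D_a,\\
\psi(f,g)&=[b_1,\ldots,b_r,f\,|\,b_1,\ldots,b_r,g]/D_{r+1}.
\end{align*}
It also contains $z_a=D_{a+1}D_{a-1}/D_a^2$, because $D_{a+1}D_{a-1}\in A_{(2^{a-1},1,1)}\subset A_{(2^a)}$. Conversely, by \eqref{LDU} and the Cauchy--Binet formula, a $c$-minor is an $\cO$-linear combination of products of $c$ terms of the sequence $h_1,\ldots,h_r,h_{r+1},h_{r+1},\ldots$. Each such product is $D_c$ times a monomial in $z_1,\ldots,z_r$.
\end{proof}

\begin{lem}\label{poly}
$\cO$ is a polynomial ring over $\cO_e$.
\end{lem}

\begin{proof}
We show that $\cO_{s+1}$ is a polynomial ring over $\cO_s$ for $s\ge13$. Let $f,g\in B_{\le s}$ and $a\le r$. The coefficients of $p_a$ lie in $\cO_s$, and $xp_a$, $yp_a$ have degree at most $s$.

Expand $h_a\ell_a(xf)=\<xp_a,f\>$ by \eqref{LDU}. We have $h_c/h_a\in\cO_s$ for $a\le c\le r+1$, and $h_c\ell_c(xp_a)=h_a\ell_a(xp_c)$ for $c<a$. Hence $\ell_a(xf)\in\cO_s$, and similarly $\ell_a(yf)\in\cO_s$.

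Next, $\psi(x\bar f,g)=\phi(x\bar f\bar g)/h_{r+1}=\psi(f,x\bar g)$, and likewise for $y$. Therefore
$$\psi(xf,g)\equiv\psi(f,xg),\qquad\psi(yf,g)\equiv\psi(f,yg)\pmod{\cO_s}.$$
Let $b,b'$ be monomials with $\deg b=s+1$. It follows that $\psi(b,b')\in\cO_s$ if $\deg b'<s$. If $\deg b'=s$, it follows that the class of $\psi(b,b')$ modulo $\cO_s$ depends only on the product $bb'$. Finally,
$$\psi(x\bar f,y\bar g)=\phi(xy\bar f\bar g)/h_{r+1}-\sum_{a\le r}\ell_a(x\bar f)\,\psi(yp_a,g),$$
and the sum lies in $\cO_s$. Thus $\psi(xf,yg)\equiv\psi(yf,xg)$ modulo the algebra $\cO'$ generated by $\cO_s$ and $\psi(B_{\le s+1},B_{\le s})$. So if $\deg b'=s+1$, the class of $\psi(b,b')$ modulo $\cO'$ depends only on $bb'$.

Consequently, $\cO_{s+1}$ is generated over $\cO_s$ by one element $\psi(b,b')$ for each monomial $bb'$ of degree $2s+1$ or $2s+2$. This element is $\phi(bb')/h_{r+1}$ plus a rational function of the values of $\phi$ on monomials of smaller degree. Since $\cO_s$ and $h_{r+1}$ involve only $\phi(B_{\le2s})$, these generators are algebraically independent over $\cO_s$.
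\end{proof}

The next lemma says when a bilinear form comes from a linear functional.

\begin{lem}\label{hankel}
Let $I$ be $B$ or a locally complete intersection ideal of colength at most $r$, and set $I_{\le s}=I\cap B_{\le s}$. Let $\beta$ be a symmetric bilinear form on $I_{\le e}$ such that, for all $f,g\in I_{\le e-1}$,
\begin{equation}\label{rel}
\begin{gathered}
\beta(xf,g)=\beta(f,xg),\qquad\beta(yf,g)=\beta(f,yg),\\
\beta(xf,yg)=\beta(yf,xg).
\end{gathered}
\end{equation}
Then there is a functional $\chi\in B^*$ with $\beta(f,g)=\chi(fg)$ for all $f,g\in I_{\le e}$.
\end{lem}

\begin{proof}
The homogenization of $I$ in $\widetilde B=K[w,x,y]$ has regularity at most $r$. So its truncation $L$ in degrees $\ge e-1$ has a linear resolution. We have $L_{e-1}=I_{\le e-1}$ and $L_e=I_{\le e}$. The relations \eqref{rel} say that $\beta(uf,vg)=\beta(vf,ug)$ for all $u,v\in\widetilde B_1$ and $f,g\in L_{e-1}$. Since $L$ has a linear presentation, the rule $uv\cdot fg\mapsto\beta(uf,vg)$ defines a functional on $(\Sym^2_{\widetilde B}L)_{2e}$.

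The kernel of $\Sym^2_{\widetilde B}L\to\widetilde B$ has finite length, because $I$ is locally a complete intersection. Since $\dim\Tor_1^{\widetilde B}(L,L)\le1$, Caviglia's theorem \cite{Ca} gives $\reg(L\otimes L)\le2\reg L=2e-2$. As $\Sym^2_{\widetilde B}L$ is a direct summand of $L\otimes L$, the kernel vanishes in degree $2e$. Hence our functional extends to $\widetilde B_{2e}=B_{\le2e}$, and then to $B$.
\end{proof}

The heart of the proof is the following proposition. We parametrize orthogonal polynomials by commuting Jacobi matrices (see \cite{X}), and let the ratios $z_a$ degenerate as in the space of complete quadrics. The large family in Claim~2 is built from the kind of graded flags that make nested Hilbert schemes reducible; see \cite{RT,RS}, where the method goes back to Iarrobino.

\begin{prop}\label{key}
There are $1\le i<j\le r$ with $z_i\cO\cap z_j\cO\ne z_iz_j\cO$.
\end{prop}

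\begin{proof}
Set $N=N(e)$, $N'=N(e-1)$ and $N''=N(e-2)$. Let $x(a)$ and $y(a)$ be the indices of the monomials $xb_a$ and $yb_a$. Consider the affine space with coordinates
$$z_1,\ldots,z_{N-1},\qquad X_{ca}\ \ (a\le c<x(a)),\qquad Y_{ca}\ \ (a\le c<y(a)),$$
where $a\le N'$. Complete $X$ to an $N\times N$ matrix as follows. Put $X_{x(a),a}=1$ for $a\le N'$, put $0$ in the remaining positions on or below the diagonal, and set
\begin{equation}\label{sym}
X_{ac}=z_a\cdots z_{c-1}X_{ca}\qquad(a<c).
\end{equation}
Complete $Y$ in the same way. Both matrices are self-adjoint for the diagonal form with entries $z_1\cdots z_{a-1}$. Hence we have the polynomial identities $[X,Y]_{aa}=0$ and $[X,Y]_{ac}=-z_a\cdots z_{c-1}[X,Y]_{ca}$ for $a<c$. Let $Z$ be the zero set of the entries $[X,Y]_{ca}$ with
\begin{equation}\label{eqs}
a\le N'',\ a<c<x(y(a)),\qquad\text{or}\qquad N''<a<c\le N'.
\end{equation}
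For $a\le N''$ and $c\ge x(y(a))$, the entry $[X,Y]_{ca}$ vanishes identically. So on $Z$ we have $[X,Y]_{ca}=0$ whenever $a\le N''$ or $a,c\le N'$.

If $\deg b_a=s$, then $x(a)-a=s+1$, $y(a)-a=s+2$ and $x(y(a))-a=2s+4$. Thus each $a\le N''$ contributes $2s+3$ coordinates and $2s+3$ equations. The number of coordinates minus the number of equations is therefore
\begin{equation}\label{count}
n_0:=N-1+e(2e+1)-\binom e2=N(2e)-1 .
\end{equation}

We now describe the points of $Z$. At such a point, applying $f(X,Y)$ to the first unit vector gives a well-defined unitriangular isomorphism $B_{\le e}\to K^N$. The unit vectors correspond to a basis $p=(p_1,\ldots,p_N)$ with $p_a=b_a+(\text{earlier monomials})$. In this basis, the first $N'$ columns of $X$ and $Y$ are the matrices of multiplication by $x$ and $y$. So the coefficients of $p$ and the coordinates $X_{ca},Y_{ca}$ are polynomial functions of each other. We regard $Z$ as the set of pairs $(p,z)$ such that the two multiplication matrices satisfy \eqref{sym} for $a<c\le N'$, and the second group of equations \eqref{eqs} holds.

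Suppose that $0\le i\le r$, that $z_i=0$ if $i>0$, and that $z_c\ne0$ for all $c>i$. Let $I'$ be the span of $p_{i+1},\ldots,p_N$, and let $\beta$ be the diagonal form on $I'$ with $\beta(p_c,p_c)=z_{i+1}\cdots z_{c-1}$. The conditions on $(p,z)$ with $a\le i<c$ say that $x$ and $y$ map $I'\cap B_{\le e-1}$ into $I'$. Granting this, we have
$$\beta(p_c,p_c)\,[X,Y]_{ca}=\beta(xp_c,yp_a)-\beta(yp_c,xp_a)\qquad(i<a,c\le N').$$
So the conditions with $a,c>i$ say precisely that $\beta$ satisfies \eqref{rel} on $I'\cap B_{\le e-1}$.

Take $i=0$ and apply Lemma~\ref{hankel}. We see that the open set $Z^\circ\subset Z$ where no $z_a$ vanishes is parametrized, through orthogonalization, by the functionals on $B_{\le2e}$ with $D_1\cdots D_N\neq0$, up to scalars. Its closure $Z_0$ is thus a component of $Z$ of dimension $n_0$. Let $\Omega\subset Z$ be the open set where $z_c\ne0$ for all $c>r$. The coordinate ring of $Z_0\cap\Omega$ is generated by the functions $\ell_a(b_c)$ and $z_a$, together with $z_c^{-1}$ for $c>r$. By the triangular factorization of the matrix $(\psi(b_a,b_c))_{r<a,c\le N}$, this ring is the localization of $\cO_e$ at the leading principal minors of that matrix.

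To find points of $Z_0$, we use the following observation.
\begin{itemize}
\item[($*$)] Let $p$ be a basis as above, let $\chi_t$ be a polynomial family of functionals, and let $v_1\le\cdots\le v_N$ be integers. Suppose that $\chi_t(p_ap_c)=t^{v_c}(g_{ac}+O(t))$ for $a\le c$, where $g_{cc}\ne0$, and where $g_{ac}=0$ if $a<c$ and $v_a=v_c$. Set $z_c=g_{c+1,c+1}/g_{cc}$ if $v_c=v_{c+1}$, and $z_c=0$ otherwise. Then $(p,z)\in Z_0$.
\end{itemize}
Indeed, divide the $a$-th row of the Gram matrix $(\chi_t(p_ap_c))$ by $t^{v_a}$. At $t=0$ the result is lower triangular, with diagonal entries $g_{aa}$. Its factorization into a lower triangular and an upper unitriangular matrix is regular at $t=0$. Hence the orthogonal polynomials of $\chi_t$ tend to $p$, and $h_a/t^{v_a}$ tends to $g_{aa}$.

\medskip

\noindent{\it Claim 1.} A point of $\Omega$ at which exactly one $z_i$ vanishes lies in $Z_0$.

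\medskip

At such a point, $X$ and $Y$ are block lower triangular, and their upper left $i\times i$ blocks commute. These blocks make $K^i$ a cyclic module $B/I$ with $I_{\le e}=I'$. They are self-adjoint for the nondegenerate diagonal form with entries $z_1\cdots z_{a-1}$ $(a\le i)$. So this form is $\chi_0(fg)$ for a functional $\chi_0$ vanishing on $I$, and $B/I$ is Gorenstein. A Gorenstein ideal of codimension two is locally a complete intersection. By Lemma~\ref{hankel}, $\beta(f,g)=\chi(fg)$ for some $\chi\in B^*$. Now apply $(*)$ to $\chi_0+t\chi$, with $v_a=0$ for $a\le i$ and $v_a=1$ for $a>i$.

\medskip

\noindent{\it Claim 2.} $\Omega$ contains an irreducible set $\Sigma$ of dimension $n_0+13$ which meets $Z_0$.

\medskip

Put $z_1=\cdots=z_r=0$, and take for $p_1,\ldots,p_r$ any homogeneous polynomials of the form $p_a=b_a+(\text{earlier monomials})$. They depend on $\sum_{s=0}^{12}\binom{s+1}2=364$ parameters. Choose $\chi\in B^*$ such that the matrix $(\chi(b_ab_c))_{r<a,c\le N}$ has nonzero leading principal minors. Define $p_c$ and $z_c$ for $c>r$ by orthogonalizing $b_{r+1},\ldots,b_N$ with respect to this form. These data are equivalent to the values of $\chi$ on the monomials of degrees $26,\ldots,2e$, up to a common scalar. So they depend on $N(2e)-N(25)-1=n_0-351$ parameters.

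If $a\le r$ and $a<c\le N'$, all terms of $xp_c$ and $yp_c$ have degree greater than $\deg p_a$. Hence $X_{ac}=Y_{ac}=0$, as required. The form $\beta$ satisfies \eqref{rel}, since it is proportional to $\chi(fg)$. So these pairs $(p,z)$ form an irreducible set $\Sigma\subset\Omega$ of dimension $n_0+13$.

To see that $\Sigma$ meets $Z_0$, take general points $P_1,\ldots,P_r\in\AA^2$. For $c\le N$, let $q_c$ be the polynomial of the form $b_c+\sum_a\theta_ab_a$ which vanishes at the $P_a$, where $a$ runs from $1$ to $\min\{c-1,r\}$. Then $q_c(P_c)\ne0$ for $c\le r$. The polynomial $q_{c,s}:=s^{\deg b_c}q_c(x/s,y/s)$ depends polynomially on $s$. At $s=0$ it is homogeneous, and it equals $b_c$ if $c>r$.

Fix $\chi$ as above. For $s$ in a neighborhood of $0$, define $(p(s),z(s))$ as follows. Put $p_a=q_{a,s}$ and $z_a=0$ for $a\le r$, and orthogonalize $q_{r+1,s},\ldots,q_{N,s}$ with respect to $\chi(fg)$. For $s\neq0$, apply $(*)$ to
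$$\chi_t(f)=\sum_{a=1}^rt^af(sP_a)+t^{r+1}\chi(f),\qquad v_c=\min\{c,r+1\}.$$
This shows that $(p(s),z(s))\in Z_0$. Letting $s\to0$, we obtain a point of $\Sigma\cap Z_0$.

\medskip

We can now finish the proof. Let $Z_1$ be the union of the components of $Z$ other than $Z_0$. By Claim~2, $\Sigma\subset Z_1$, so $Z_0\cap Z_1$ meets $\Omega$. By Theorem~\ref{conn} and \eqref{count}, $Z_0\cap Z_1\cap\Omega$ has a component $\Gamma$ of dimension $n_0-1$. By Claim~1, the open subset of $\Omega$ where at most one $z_a$ vanishes is contained in $Z_0$, so it misses $Z_1$. Hence two coordinates $z_i,z_j$ with $i<j\le r$ vanish on $\Gamma$.

Thus a height one prime of $K[Z_0\cap\Omega]$ contains both $z_i$ and $z_j$, and $z_j$ is a zero divisor modulo $z_i$ in this ring. The same is then true in $\cO_e$, of which this ring is a localization. By Lemma~\ref{poly}, it is true in $\cO$. This is the assertion.
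\end{proof}

\begin{lem}\label{row}
Let $\lambda$ be obtained from $\mu$ by inserting a row. If $J_\mu$ is not radical, then neither is $J_\lambda$.
\end{lem}

\begin{proof}
Let $\mu\vdash n'$, and let the new row have length $c=n-n'$. Take $f\in\sqrt{J_\mu}\setminus J_\mu$, and set
$$g:=f\prod_{a\le n'<b}(x^{(a)}-x^{(b)}).$$
Suppose that $g$ is nonzero at a configuration. Then the first $n'$ points can be arranged in a tableau of shape $\mu$ with distinct points in each column, and they differ from the last $c$ points. Add one of the latter to each of the first $c$ columns. This shows that the configuration is outside the zero set of $J_\lambda$. Hence $g\in\sqrt{J_\lambda}$.

Now substitute $(\theta,0)$ for each of the last $c$ points, where $\theta\in K$. A generator of $J_\lambda$ goes to zero if two of these points lie in one column. Otherwise, Laplace expansion puts its image in $J_{\mu^*}$, where $\mu^*$ arises from $\lambda$ by shortening $c$ distinct columns by one box each. Since $\mu^*\unlhd\mu$, the image of $J_\lambda$ lies in $J_\mu$. For all but finitely many $\theta$, every $x^{(a)}-\theta$ is a nonzerodivisor modulo $J_\mu$. Then the image of $g$ is not in $J_\mu$, and so $g\notin J_\lambda$.
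\end{proof}

\noindent{\it The proof of Theorem~\ref{main2}.}
By Proposition~\ref{key}, there are $u_i,u_j\in\cO$ such that $u:=z_iu_i=z_ju_j$ does not lie in $z_iz_j\cO$. Let $\alpha_a$ be the vector with $1$ in position $a$, with $-1$ in position $a+1$, and with zeros elsewhere. Then $z_aD^{\lambda+\alpha_a}=D^\lambda$.

Let $\lambda$ have exactly $r+1$ rows, and suppose that $\lambda_c-\lambda_{c+1}\ge g_0$ for $1\le c\le r+1$. By Lemma~\ref{union}, if the constant $g_0$ is large enough, then
$$\Phi:=uD^{\lambda+\alpha_i+\alpha_j}=u_iD^{\lambda+\alpha_j}=u_jD^{\lambda+\alpha_i}\ \in\ A_{\lambda+\alpha_j}\cap A_{\lambda+\alpha_i}.$$
On the other hand $\Phi\notin A_\lambda$, because $\Phi/D^\lambda=u/(z_iz_j)\notin\cO$. So the symmetric polynomial $f\in R$ corresponding to $\Phi$ lies in $J_{\lambda+\alpha_i}\cap J_{\lambda+\alpha_j}$, but not in $J_\lambda$.

Comparing partial sums, we see that a partition dominated by both $\lambda+\alpha_i$ and $\lambda+\alpha_j$ is dominated by $\lambda$. By Lemma~\ref{basic}~(2), $f$ therefore vanishes on the zero set of $J_\lambda$. Hence $J_\lambda$ is not radical.

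Finally, set $c_0:=(r+1)g_0$. If a partition has at least $c_0$ distinct parts, list these in increasing order and select every $g_0$-th one until $r+1$ have been chosen. The selected parts form a partition of the kind just treated. Inserting the remaining rows one at a time and applying Lemma~\ref{row} completes the proof. \qed

\end{document}
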